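\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\title[Optimality of the global estimate]
{On the optimality of the global estimate for the Diederich--Fornaess index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}
\newcommand{\ddb}{i\pa\opa}
\newcommand{\loc}{\mathrm{loc}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathbb{B}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

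\begin{document}

\begin{abstract}
If the Levi form of a domain in an $n$-dimensional complex manifold has $\ell$ zero
eigenvalues everywhere, its Diederich--Fornaess index is at most $(n-\ell)/n$.
We show that this bound is optimal for every $\ell\le n/2$. For the index computed
near the boundary it is also optimal whenever $n-\ell$ divides $n$, which includes
the Levi-flat case. The bound itself is extended to arbitrary negative
plurisubharmonic functions on domains with $\mathcal C^{1,1}$ boundary.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is concerned with the best possible bound for the Diederich--Fornaess
index of a domain in terms of the rank of its Levi form.

We begin with the definitions. Let $\Omega\Subset X$ be a domain with $\mathcal C^2$
boundary in a complex manifold of dimension $n$. Its \emph{Diederich--Fornaess index}
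$\eta(\Omega)$ is the supremum of those $\eta\in(0,1)$ for which $-\delta^\eta$ is
strictly plurisubharmonic on $\Omega$ for some $\mathcal C^2$ defining function
$-\delta$. It is $0$ if no such $\eta$ exists. If strict plurisubharmonicity is only
required near $\pa\Omega$, as in \cite{AY}, we obtain the \emph{local index}
$\eta_\loc(\Omega)\ge\eta(\Omega)$.

The index is positive for pseudoconvex domains in Stein manifolds \cite{DiFo}.
Adachi and Brinkschulte \cite{AB} proved that
\begin{equation}\label{AB}
\eta(\Omega)\le\frac{n-\ell}{n}
\end{equation}
if $\pa\Omega$ is $\mathcal C^3$ and its Levi form has at least $\ell$ zero eigenvalues
at every point. Fu and Shaw \cite{FuSh} obtained the same bound independently, for Stein
domains with $\mathcal C^2$ boundary. Equality holds for the ball ($\ell=0$), for a disc
bundle over a compact Riemann surface ($n=2$, $\ell=1$; see \cite{A}), and more generally,
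by a theorem of Seo \cite{Se}, for a ball bundle over a compact ball quotient
($\ell=n/2$). To our knowledge these are the only cases in which \eqref{AB} was known
to be sharp. Recently Adachi, Lee and Seo \cite{ALS} showed that many ball bundles over
curves are $1$-convex, by a method which gives a positive local index.

One is led to ask whether $(n-\ell)/n$ is the right constant for other values of $\ell$,
and whether the bound is special to powers of defining functions. We prove the following.
Here $d_\Omega$ is the distance to $\pa\Omega$ for a hermitian metric on $X$.

\begin{MainTheorem}
Let $n\ge2$ and $0\le\ell\le n-1$.
\begin{enumerate}
\item[(i)] Let $\Omega\Subset X$ be a domain of dimension $n$ with $\mathcal C^{1,1}$
boundary whose Levi form has at least $\ell$ zero eigenvalues almost everywhere. Suppose
that some continuous plurisubharmonic function on $\Omega$ is strictly plurisubharmonic
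on a nonempty open set. Then for every negative plurisubharmonic function $u$ on $\Omega$
there is $c>0$ such that
\[
\sup_{\{d_\Omega\le t\}}|u|\ \ge\ c\,t^{\frac{n-\ell}{n}}
\qquad\text{for all small $t>0$.}
\]
\item[(ii)] If $\ell\le n/2$, then for every $\varepsilon>0$ there is a Stein domain
$\Omega$ with real-analytic boundary in an $n$-dimensional projective manifold, whose
Levi form has exactly $\ell$ zero eigenvalues everywhere, such that
$\eta(\Omega)>\frac{n-\ell}{n}-\varepsilon$.
\item[(iii)] If $n-\ell$ divides $n$, there is a relatively compact domain $\Omega$ with
real-analytic boundary in an $n$-dimensional complex manifold, whose Levi form has
exactly $\ell$ zero eigenvalues everywhere, such that
$\eta_\loc(\Omega)=\frac{n-\ell}{n}$.
\end{enumerate}
\end{MainTheorem}

Part (i) contains the estimates of \cite{AB} and \cite{FuSh}. It also bounds
$\eta_\loc(\Omega)$ and, for Stein domains, the hyperconvexity index in the sense of
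Chen \cite{Ch}. Its hypothesis on plurisubharmonic functions cannot be dropped, as the
product of a compact manifold and a ball shows. Parts (ii) and (iii) have these
consequences.

\begin{Corollary}\label{cor1}
For $\ell\le n/2$, the supremum of $\eta(\Omega)$ over the domains in \eqref{AB} equals
$\frac{n-\ell}{n}$. In particular, in every dimension, $\frac{n-1}{n}$ is the smallest
number $\eta_0$ such that $\eta(\Omega)>\eta_0$ forces a strictly pseudoconvex
boundary point.
\end{Corollary}

\begin{Corollary}\label{cor2}
In every dimension $n\ge2$, the largest local index of a domain with Levi-flat boundary
is $\frac1n$.
\end{Corollary}

The boundaries used for Corollary \ref{cor2} have positive normal bundle. For $n\ge3$
this contradicts the main theorem of \cite{Br} in its stated generality, so we check the
example directly in Remark \ref{rem}. The nonexistence theorems of \cite{Bru} and
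\cite{BiI}, which concern compact K\"ahler manifolds, are not affected.

We do not settle the whole range. For $\ell>n/2$ we know no domain with
$\eta(\Omega)>0$. The domains in (iii) are then not Stein. Neither is any ball bundle over
a compact $\ell$-dimensional base, since it has homology in degree $2\ell>n$
(an observation of Takakura, see \cite{ALS}). For $\eta_\loc$ the optimal constant remains
unknown when $\ell>n/2$ and $n-\ell$ does not divide $n$.

Here is an outline of the proofs. Put $k=n-\ell$. For (i) we bound a Monge--Amp\`ere mass,
as in \cite{FuSh}, but we use inequalities of Chern--Levine--Nirenberg type on thin shells
instead of Stokes' theorem on level sets. For (ii) we restrict Seo's $\B^k$-bundle over a
ball quotient $B$ to a submanifold $Y\subset B$ of dimension $\ell$. What is needed is a
small potential on $Y$ which makes a certain indefinite form positive. We immerse $B$
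almost isometrically in an abelian variety. There we construct a complete intersection $Z$
on which a whole family of indefinite classes becomes K\"ahler (Theorem \ref{special}).
Then $Y$ is the preimage of $Z$ under multiplication by a large integer, and the K\"ahler
potentials, rescaled as in periodic homogenization, give the required potential. For (iii)
we use cusps of Hilbert and Picard modular varieties.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We identify the form $i\sum h_{a\ol b}\,dz_a\wedge d\ol z_b$ with the hermitian form
$v\mapsto\sum h_{a\ol b}v_a\ol v_b$. For a $(1,0)$-form $\xi$ we write
$|\xi|^2=i\xi\wedge\ol\xi$. The following known results will be used.

\subsection{Monge--Amp\`ere products}\label{BT}
(See \cite{BT} and \cite[Chapter III]{De}.) Let $v$ be a locally bounded plurisubharmonic
function, and let $T$ be a product of $n-1$ currents $\ddb v_j$ with $v_j$ of the same
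kind. If $\chi$ is $\mathcal C^{1,1}$ with compact support, then $\chi$ is locally a
difference of continuous plurisubharmonic functions, and
\[
\int\chi\,\ddb v\wedge T=\int v\,\ddb\chi\wedge T .
\]
For $\mathcal C^{1,1}$ functions these products agree with the pointwise ones.

\subsection{Ampleness}\label{ample}
(See \cite[\S1.2]{La}.) On a projective scheme, ampleness of a $\Q$-line bundle depends
only on its numerical class. It can be tested on the reduced irreducible components, and
it is preserved by finite pull-back. If $\mathcal Z\to S$ is a proper morphism and $L$ is
a line bundle on $\mathcal Z$, then the set of points of $S$ over which $L$ is ample on the
fibre is Zariski open \cite[Theorem 1.2.17]{La}. No flatness is needed here.

\subsection{Ball quotients}\label{Kazhdan}
For every $k\ge2$ there is a torsion-free cocompact arithmetic lattice
$\Gamma_0\subset PU(k,1)$ with $b_1(\B^k/\Gamma_0)\ne0$ (\cite{K}; see also
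\cite[Chapter VIII]{BW}). As for every arithmetic lattice, its commensurator is dense in
$PU(k,1)$.

\subsection{Filling concave ends}\label{Rossi}
(See \cite{R} and \cite{AnS}.) Let $X'$ be a complex manifold of dimension at least $3$ and
$\varphi\colon X'\to\R$ a smooth proper strictly plurisubharmonic function onto $\R$.
Then $\{\varphi>0\}$ is biholomorphic to an open subset of a normal Stein space $S$ such
that $S\setminus\{\varphi>c\}$ is compact for all $c>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An estimate for the Monge--Amp\`ere mass}

In this section $\Omega\Subset X$ is locally pseudoconvex with $\mathcal C^{1,1}$ boundary,
the Levi form has at least $\ell$ zero eigenvalues almost everywhere, and $k=n-\ell$.

\begin{Theorem}\label{mass}
There is $C>0$ such that, for all small $t>0$ and all bounded plurisubharmonic functions
$v$ on $\Omega$,
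\[
\int_{\{d_\Omega\ge t\}}(\ddb v)^n\le C\,t^{-k}\sup_{\{d_\Omega\le t\}}|v|^n .
\]
\end{Theorem}

We first study the Euclidean distance $\delta$ to $\pa\Omega$ in holomorphic coordinates
$z$ around a boundary point. Put $\lambda=-\log\delta$ and $\Psi=\ddb(\lambda+|z|^2)$.

\begin{Lemma}\label{distance}
If $U$ is a small enough neighborhood of the boundary point, then $\lambda$ is
plurisubharmonic and locally $\mathcal C^{1,1}$ on $U\cap\Omega$, and almost everywhere
on this set
\[
|\pa\lambda|^2\le C\Psi,\qquad \Psi^n\le C\delta^{-k-1}dV .
\]
\end{Lemma}

\begin{proof}
Plurisubharmonicity is Oka's lemma. Let $r=-\delta$ and let $\mathbf n$ be the outer unit
normal. Near the boundary $r$ is $\mathcal C^{1,1}$, the map
$(p,t)\mapsto p-t\,\mathbf n(p)$ is bi-Lipschitz, and
$\nabla r(p-t\,\mathbf n(p))=\mathbf n(p)$; see \cite[\S4]{Fe}. We have
\[
\ddb\lambda=\delta^{-1}\ddb r+|\pa\lambda|^2,\qquad \pa\lambda=\delta^{-1}\pa r .
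\]
So $\ddb r\ge0$ on $\ker\pa r$. As $\ddb r$ is bounded, it follows that
$\ddb r(v)\ge-C|v||\pa r(v)|$ for every vector $v$. Hence
\[
\ddb\lambda(v)\ge|\pa\lambda(v)|^2-C|v||\pa\lambda(v)|
\ge\tfrac12|\pa\lambda(v)|^2-C'|v|^2,
\]
which gives the first inequality.

Differentiating the formula for $\nabla r$, we find that at almost every point
$z=p-\delta\,\mathbf n(p)$ the real Hessian of $r$ is $S(I-\delta S)^{-1}=S+O(\delta)$.
Here $S$ is the differential of $\mathbf n$ at $p$, extended by zero in the normal
direction. Thus $\ker\pa r(z)$ is the complex tangent space at $p$, and on it $\ddb r(z)$
differs from the Levi form at $p$ by $O(\delta)$. Take a unitary basis whose first $\ell$
vectors are in the kernel of that Levi form and whose first $n-1$ vectors span
$\ker\pa r(z)$. In this basis, $\ell$ diagonal entries of $\Psi$ are $O(1)$, the next $k-1$
are $O(\delta^{-1})$, and the last one is $O(\delta^{-2})$. Hadamard's inequality
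gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Let $\rho\in\mathcal C^\infty_0(U)$, and let $g$ be smooth on $(0,\infty)$ with $g'$
compactly supported. Then $g(\delta/\sigma)=G(\lambda+\log\sigma)$, where $G$, $G'$ and
$G''$ are bounded. By Lemma \ref{distance},
\begin{equation}\label{cutoff}
\pm\,\ddb\bigl(\rho\,g(\delta/\sigma)\bigr)\le C\Psi
\quad\text{on $U\cap\Omega$, with $C$ independent of $\sigma>0$.}
\end{equation}

Cover $\pa\Omega$ by finitely many such charts $U_j$, with data $\delta_j$ and $\Psi_j$.
Each $\delta_j$ is comparable to $d_\Omega$. Choose nonnegative functions
$\rho_j\in\mathcal C_0^\infty(U_j)$ and $\rho_0\in\mathcal C^\infty_0(\Omega)$ whose sum is
$1$ on $\ol\Omega$. Take $g\ge0$ with $g=0$ on $(0,\frac12]$ and $g=1$ on $[1,\infty)$,
and set
\[
\chi=\rho_0+\sum_{j\ge1}\rho_j\,g(\delta_j/\sigma).
\]
There are constants $0<a<b$ such that, for small $\sigma$, we have $\chi=0$ on
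$\{d_\Omega<a\sigma\}$ and $\chi=1$ on $\{d_\Omega>b\sigma\}$. Let $K_j$ be the part of
$\supp\rho_j$ where $a\sigma\le d_\Omega\le b\sigma$. In $U_j$ choose functions
$0\le\chi_1,\dots,\chi_n\le1$ of the form used in \eqref{cutoff}, with compactly supported
$g$'s, such that $\chi_1=1$ on $K_j$ and $\chi_{p+1}=1$ on $\supp\chi_p$. The $\rho$'s
and $g$'s can be taken independent of $\sigma$. All these functions are then supported
in $\{d_\Omega\le t\}$, where $t=b'\sigma$ for some constant $b'>b$.

Put $\mu=\sup_{\{d_\Omega\le t\}}|v|$ and
$I_{j,p}=\int\chi_p\,\Psi_j^p\wedge(\ddb v)^{n-p}$. By \S\ref{BT} and \eqref{cutoff},
\[
\int\chi\,(\ddb v)^n=\int v\,\ddb\chi\wedge(\ddb v)^{n-1}\le C\mu\sum_jI_{j,1}.
\]
In the same way $I_{j,p}\le C\mu\,I_{j,p+1}$ for $1\le p<n$. The support of $\chi_n$ has
volume $O(\sigma)$, and $\delta_j$ is comparable to $\sigma$ on it. So Lemma
\ref{distance} gives $I_{j,n}\le C\sigma^{-k}$, and the theorem follows.
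\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A special complete intersection}

We call $(A,\omega_A)$ a polarized abelian variety if $\omega_A$ is a translation invariant
K\"ahler form whose class is a positive real multiple of an ample class. All tangent
spaces of $A$ are identified with $\Lie A$.

\begin{Theorem}\label{special}
Let $1\le\ell<k\le N$ and $0<s<k/\ell$, and let $(A,\omega_A)$ be a polarized abelian
variety of dimension $N$. Then there are a submanifold $Z\subset A$, cut out transversally
by $k-\ell$ sections of an ample line bundle, hermitian forms $\beta_1,\dots,\beta_q$ on
$\Lie A$, and smooth real functions $\phi_1,\dots,\phi_q$ on $A$ with the following
properties.
\begin{enumerate}
\item[(a)] For every $j$, the form $\beta_j+\ddb\phi_j$ is positive definite on $TZ$.
\item[(b)] If $V\subset\Lie A$ is a $k$-dimensional subspace and $\xi$ is a linear form on
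$V$ with $|\xi|^2\le\omega_A$, then $\beta_j<\omega_A-s|\xi|^2$ on $V$ for some $j$.
\end{enumerate}
\end{Theorem}

We may assume that $s$ is rational and $s>1$. Put $c=k-\ell$, so that $s-1<c/\ell$. The
proof follows a familiar pattern: we exhibit one degenerate zero set and then use the
openness of ampleness. Let $E=\C/\Z[i]$. On $E^N$ let $\omega_0=\sum|dz_j|^2$, and let
$e_j$ be the class of the divisor $\{z_j=0\}$. It is represented by $\frac12|dz_j|^2$.

\begin{Lemma}\label{degenerate}
There are positive integers $D$ and $C$, a line bundle $L$ on $E^N$ of class
$D(e_1+\dots+e_N)$, and $f\in H^0(L)^{\oplus c}$ such that the class of
\[
\beta=(1-s)|dz_1|^2+\sum_{j=2}^k|dz_j|^2+C\sum_{j>k}|dz_j|^2
\]
is ample on $\{f=0\}$.
\end{Lemma}

\begin{proof}
Take an integer $a\ge2$ so large that $D=\ell a+2(N-k)$ satisfies $ca/D>s-1$. Choose
holomorphic maps $p,t,t'\colon E\to\PP^1$ of degrees $D$, $a$ and $2$.

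Let $P$ be the binary form of degree $k-1$ with roots $p(z_2),\dots,p(z_k)$. Its
coefficients are sections of a line bundle of class $D(e_2+\dots+e_k)$. It has $c$ partial
derivatives of order $c-1$, and each is a binary form of degree $k-c=\ell$. Evaluating
them at $t(z_1)$, we get sections $P_1,\dots,P_c$ of a line bundle of class
$\ell a\,e_1+D(e_2+\dots+e_k)$. By Euler's identity they vanish simultaneously if and only
if $t(z_1)$ is a root of $P$ of multiplicity at least $c$.

Let $Q$ be the product, over $j>k$, of the equations of the divisors
$\{p(z_j)=t'(z_1)\}$. Its class is $2(N-k)e_1+D\sum_{j>k}e_j$. Then
$f=(P_1Q,\dots,P_cQ)$ has the required class. Its zero set is the union of the sets
\begin{align*}
Z_J&=\{p(z_j)=t(z_1)\text{ for all }j\in J\},&&J\subset\{2,\dots,k\},\quad \#J=c,\\
Z'_j&=\{p(z_j)=t'(z_1)\},&&j>k.
\end{align*}

The class of $\beta/2$ is $b=(1-s)e_1+e_2+\dots+e_k+C\sum_{j>k}e_j$. On $Z_J$ we have
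$De_j\equiv ae_1$ for $j\in J$. So on $Z_J$ the class $b$ is numerically equivalent to
\[
b+(1-\varepsilon)\sum_{j\in J}\Bigl(\frac aD\,e_1-e_j\Bigr).
\]
For small rational $\varepsilon>0$ all coefficients of this class are positive, since
$1-s+ca/D>0$. Hence it is ample. On $Z'_j$ we have $De_j\equiv2e_1$, so there
$b\equiv b+(C-1)(\frac2De_1-e_j)$. All coefficients of this class are positive when $C$ is
large. We conclude by \S\ref{ample}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
We first treat $(E^N,\omega_0)$. Choose a rational $\varepsilon>0$ such that
$\beta-\varepsilon\omega_0$ is still ample on $\{f=0\}$. The unitary matrices with entries
in $\Q(i)$ are dense in $U(N)$, by the Cayley transform. So we can choose such matrices
$g_1,\dots,g_q$ with the property that each $g\in U(N)$ satisfies
$g_j^*\beta\le g^*\beta+\frac\varepsilon2\omega_0$ for some $j$. Put
$\beta_j=g_j^*\beta-\varepsilon\omega_0$.

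Given $(V,\xi)$ as in (b), pick $g\in U(N)$ which maps $V$ onto $\C^k\times\{0\}$ and is
such that $\xi=\theta\,g^*dz_1$ on $V$, with $0\le\theta\le1$. Then
$g^*\beta\le\omega_0-s|\xi|^2$ on $V$. Hence, for some $j$,
\begin{equation}\label{margin}
\beta_j\le\omega_0-s|\xi|^2-\tfrac\varepsilon2\,\omega_0\quad\text{on }V .
\end{equation}

Let $\nu\ge2$ be a common denominator of the $g_j$. Then $\nu g_j$ is an isogeny of $E^N$,
and it pulls $\beta-\varepsilon\omega_0$ back to $\nu^2\beta_j$. So $\beta_j$ is a rational
class, ample on the zero set of $(\nu g_j)^*f$. Since $g_j$ is unitary, $(\nu g_j)^*L$ has
class $\nu^2D\sum e_i$. It is therefore a translate of the very ample bundle
$\mathcal L=\Theta^{\otimes\nu^2D}$, where $\Theta$ is the product theta bundle.
Translations preserve $\beta_j$. Thus, by \S\ref{ample}, the set of
$F\in H^0(\mathcal L)^{\oplus c}$ such that $\beta_j$ is ample on $\{F=0\}$ is Zariski open
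and nonempty.

Choose $F$ in all these $q$ sets and, by Bertini's theorem, transversal to the zero
section. Let $Z=\{F=0\}$. Each class $\beta_j|_Z$ contains a K\"ahler form. The
$\pa\opa$-lemma gives a potential on $Z$, which we extend to a smooth function $\phi_j$ on
$E^N$. This proves (a).

Next let $A_\tau=\C^N/(\Z^N+\tau\Z^N)$, with $\tau$ in the Siegel upper half-space. Let
$\omega_\tau$ be the hermitian form with matrix $(\im\tau)^{-1}$, which is a multiple of
the principal polarization. For $\tau=iI$ we recover $(E^N,\omega_0)$. The standard basis
of theta functions of order $\nu^2D$ depends holomorphically on $\tau$. So $F$ extends to a
family $F_\tau$. Under the natural real-linear identifications $A_\tau\cong E^N$, the zero
sets $Z_\tau$ converge smoothly to $Z$ as $\tau\to iI$, and the complex structures
converge too. Keep the hermitian forms $\beta_j$ on $\C^N$, and transport the $\phi_j$ by
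these identifications. For $\tau$ near $iI$, (a) persists by compactness, and (b) persists
because of the margin in \eqref{margin}.

Finally let $(A,\omega_A)$ be arbitrary. A symplectic basis of $H_1(A,\Q)$ for the
polarization spans a lattice commensurable with $H_1(A,\Z)$. It thus defines a period
matrix $\tau$ and an isogeny $\pi\colon A\to A_\tau$ with
$\pi^*\omega_\tau=\kappa\,\omega_A$ for some $\kappa>0$. We may change the basis by any
element of $Sp_{2N}(\Q)$. This group is dense in $Sp_{2N}(\R)$, which acts transitively on
the Siegel space. So we can arrange that $\tau$ is as close to $iI$ as we like. Then
$\pi^{-1}(Z_\tau)$, $\kappa^{-1}\pi^*\beta_j$ and $\kappa^{-1}\phi_j\circ\pi$ have the
required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ball bundles over submanifolds of ball quotients}

Let $\Gamma\subset PU(k,1)$ be a torsion-free cocompact lattice. The quotient
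$B=\B^k/\Gamma$ is a projective manifold, with K\"ahler form
$\omega=\ddb(-\log(1-|z|^2))$. Let $\Gamma$ act on $\B^k\times\PP^k$ by
$(z,w)\mapsto(\gamma z,\ol{\gamma\ol w})$. The quotient is a $\PP^k$-bundle over $B$, which
contains the ball bundle $\Omega_B=(\B^k\times\B^k)/\Gamma$.

For a connected compact complex submanifold $Y\subset B$ of dimension $\ell$, let
$\Omega_Y\subset X_Y$ be the restrictions of these bundles to $Y$. The manifold $X_Y$ is
projective of dimension $k+\ell$, being a $\PP^k$-bundle over a projective manifold.
Locally $\pa\Omega_Y$ is the product of an open set of $Y$ and the unit sphere. So it is
real-analytic, and its Levi form has exactly $\ell$ zero eigenvalues.

\begin{Theorem}\label{bundle}
Let $1\le\ell\le k$ and $0<s<k/\ell$. Then $B$ and $Y$ can be chosen so that
$\eta(\Omega_Y)\ge s/(1+s)$. If $\ell=k$, one can take $Y=B$ for any $B$.
\end{Theorem}

As in \cite{Se}, we start from the invariant function
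\[
\delta_0=\frac{(1-|z|^2)(1-|w|^2)}{|1-\sum z_jw_j|^2}=(1-|w|^2)\,e^{-h_0(z,w)} .
\]
Its negative is a defining function, and $-\log\delta_0$ is a strictly plurisubharmonic
exhaustion. In particular $\Omega_Y$ is Stein. We write $\pa_z$ and $\opa_z$ for
derivatives with $w$ held fixed. Under $PU(k,1)$ the function $h_0$ changes only by
functions of $w$, so $\pa_zh_0$ is invariant. At $z=0$ it equals $-\sum w_jdz_j$. Hence
\begin{equation}\label{busemann}
i\pa_z\opa_zh_0=\omega,\qquad|\pa_zh_0|^2\le\omega\qquad\text{on }\pa\Omega_B .
\end{equation}

The next lemma is a form of the boundary criterion of \cite{A}, \cite{Li} and \cite{AY}.
We include the proof, since we need plurisubharmonicity on the whole domain.

\begin{Lemma}\label{criterion}
Let $s>0$, let $\psi$ be a smooth real function on $\pa\Omega_Y$, and put $h=h_0+\psi$. If
$i\pa_z\opa_zh>s|\pa_zh|^2$ on $TY$ at every point of $\pa\Omega_Y$, then
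$\eta(\Omega_Y)\ge s/(1+s)$.
\end{Lemma}

\begin{proof}
Extend $\psi$ smoothly to $X_Y$ and put $\delta=\delta_0e^{-\psi}$. Let $\sigma=s/(1+s)$
and $0<\eta<\sigma$. In a local trivialization, with $\lambda=-\log(1-|w|^2)$, we have
\[
H:=\frac{\ddb(-\delta^\eta)}{\eta\,\delta^\eta}
=\ddb\lambda+\ddb h-\eta\,|\pa\lambda+\pa h|^2 .
\]
Write a tangent vector as $v+v'$, with $v$ tangent to $Y$ and $v'$ tangent to the fibre.
Put
\[
\|v'\|^2=\ddb\lambda(v')=\frac{|v'|^2}{1-|w|^2}+|\pa\lambda(v')|^2 .
\]
Then $|\pa\lambda(v')|\le\|v'\|$, and $|v'|=o(1)\|v'\|$ as $|w|\to1$. The function $h$ is
smooth up to the boundary. So, up to an error $o(1)(|v|^2+\|v'\|^2)$,
\begin{align*}
H(v+v')&\ge\|v'\|^2+\ddb h(v)-\eta\,\bigl(\|v'\|+|\pa h(v)|\bigr)^2\\
&\ge\Bigl(1-\frac\eta\sigma\Bigr)\|v'\|^2+\ddb h(v)-\frac\eta{1-\sigma}\,|\pa h(v)|^2 .
\end{align*}
Since $\eta/(1-\sigma)<s$, it follows that $u=-\delta^\eta$ is strictly plurisubharmonic on
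$\{\delta<3t\}$ for some $t>0$.

Let $\theta$ be a smooth convex nondecreasing function, with $\theta(x)=x$ for
$x\ge-t^\eta$, which is constant for $x\le-(2t)^\eta$. Let
$\chi\in\mathcal C_0^\infty(\Omega_Y)$ be equal to $1$ on $\{\delta\ge t/2\}$. For small
$\varepsilon>0$ the function $\tilde u=\theta(u)-\varepsilon\chi\log\delta_0$ is negative
and strictly plurisubharmonic on $\Omega_Y$, and it equals $u$ near the boundary. Thus
$-(-\tilde u)^{1/\eta}$ is a smooth defining function, and $\eta(\Omega_Y)\ge\eta$.
\end{proof}

To apply Theorem \ref{special} we need an almost isometric map to an abelian variety.
The averaging below is a soft version of the equidistribution of Hecke points
(cf.\ \cite{COU}).

\begin{Lemma}\label{isometric}
For $k\ge2$ and $\varepsilon>0$ there are a compact quotient $B=\B^k/\Gamma$, a polarized
abelian variety $(A,\omega_A)$ and a holomorphic map $\iota\colon B\to A$ such that
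$\iota^*\omega_A\le\omega\le(1+\varepsilon)\,\iota^*\omega_A$.
\end{Lemma}

\begin{proof}
Take $\Gamma_0$ as in \S\ref{Kazhdan}, with commensurator $G_0$. Let
$\alpha\colon\B^k\to A_0$ be the lift of the Albanese map of $\B^k/\Gamma_0$. It is not
constant. Fix a polarization form $\omega_{A_0}$. On the unit tangent bundle $S$ of $\B^k$
consider $f(v)=\alpha^*\omega_{A_0}(v)$. This function is nonnegative,
$\Gamma_0$-invariant and not identically zero. It is Lipschitz for a $PU(k,1)$-invariant
metric on $S$.

Consider those averages $r^{-1}\sum_{j=1}^rf\circ g_j$, with $g_j\in G_0$, which are
$\Gamma_0$-invariant. Let $\mathcal K$ be their closure in
$\mathcal C^0(\Gamma_0\backslash S)$. This set is convex, and it is compact by the
Arzel\`a--Ascoli theorem. All its elements have the same positive mean as $f$. Let $F$ be
the unique element of $\mathcal K$ of least $L^2$ norm.

For $g\in G_0$ write $\Gamma_0g\Gamma_0=\bigsqcup_{i=1}^d\Gamma_0\gamma_i$ with
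$\gamma_1=g$. The Hecke operator $F\mapsto d^{-1}\sum F\circ\gamma_i$ preserves
$\mathcal K$. It does not increase the $L^2$ norm, as one sees by taking means over a
common finite cover. So it fixes $F$. If $F$ attains its maximum at $v$, it follows that
$F(gv)=F(v)$. Since $G_0$ is dense and $PU(k,1)$ is transitive on $S$, the function $F$ is
a positive constant.

Hence some average $r^{-1}\sum f\circ g_j$ is as close as we like to a positive constant,
uniformly on $S$. Put $\Gamma=\Gamma_0\cap\bigcap_jg_j^{-1}\Gamma_0g_j$, $A=A_0^r$ and
$\iota=(\alpha\circ g_1,\dots,\alpha\circ g_r)$. A suitable multiple of the product form
serves as $\omega_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
If $\ell=k$, then $s<1$, and by \eqref{busemann} Lemma \ref{criterion} applies with $Y=B$
and $\psi=0$. Let $\ell<k$. Choose $\varepsilon>0$ with $(1+\varepsilon)s<k/\ell$, and take
$\iota\colon B\to A$ from Lemma \ref{isometric}. It is an immersion, so $\dim A\ge k$.
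Apply Theorem \ref{special} to $A$, with $(1+\varepsilon)s$ in place of $s$.

At a point $(z,w)\in\pa\Omega_B$, view $(1+\varepsilon)^{-1/2}\pa_zh_0$ as a linear form
$\xi$ on $V=d\iota(T_zB)$. By \eqref{busemann} we have $|\xi|^2\le\omega_A$. So (b) gives an
index $j$ with
\[
\iota^*\beta_j<\iota^*\omega_A-s|\pa_zh_0|^2\le\omega-s|\pa_zh_0|^2 .
\]
The strict inequality between the outer terms is an open condition on $(z,w)$. Hence there
is a smooth partition of unity $\chi_1,\dots,\chi_q$ on $\pa\Omega_B$ such that
\begin{equation}\label{partition}
\omega-s|\pa_zh_0|^2\ge\sum_j\chi_j\,\iota^*\beta_j .
\end{equation}

For a positive integer $m$, put $\iota_m=m\iota+a_m$. By Sard's theorem we can choose
$a_m\in A$ so that $\iota_m$ is transversal to $Z$. The set $\iota_m^{-1}(Z)$ is cut out by
$k-\ell$ sections of an ample line bundle on $B$, because $\iota_m$ is finite. So it is a
nonempty submanifold of dimension $\ell$. Let $Y$ be one of its components, and define on
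$\pa\Omega_B$
\[
\psi=\frac1{m^2}\sum_j\chi_j\cdot(\phi_j\circ\iota_m),\qquad h=h_0+\psi .
\]
The functions $\chi_j$ and $\phi_j$ do not depend on $m$, and $d\iota_m=m\,d\iota$.
Therefore, uniformly for unit vectors $v\in T_zB$,
\[
\pa_z\psi(v)=O(1/m),\qquad
i\pa_z\opa_z\psi(v)=\sum_j\chi_j\,(\ddb\phi_j)_{\iota_m(z)}(d\iota(v))+O(1/m).
\]
Together with \eqref{busemann} and \eqref{partition}, this gives
\[
i\pa_z\opa_zh(v)-s|\pa_zh(v)|^2\ge
\sum_j\chi_j\,(\beta_j+\ddb\phi_j)_{\iota_m(z)}(d\iota(v))-O(1/m).
\]
If $z\in Y$ and $v\in T_zY$, then $d\iota(v)$ is tangent to $Z$ at $\iota_m(z)$. By (a), the
sum on the right is then bounded below by a positive constant independent of $m$. So
Lemma \ref{criterion} applies for large $m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Domains attached to cusps}

The quotients in this section are classical. For $k=1$ they underlie the
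Inoue--Hirzebruch surfaces and the manifolds of Sankaran \cite{Sa}. The Levi-flat
hypersurface in the surface case appears in \cite[Example 14]{ABi}.

\begin{Theorem}\label{cusp}
Let $k\ge1$, $m\ge3$ and $n=km$. There is a relatively compact domain $\Omega$ with
real-analytic boundary in an $n$-dimensional complex manifold, whose Levi form has exactly
$n-k$ zero eigenvalues everywhere, such that $\eta_\loc(\Omega)\ge1/m$.
\end{Theorem}

\begin{proof}
On $\C^{k-1}\times\C$ put $q(\zeta,\tau)=\im\tau-|\zeta|^2$. The Heisenberg group
$H=\C^{k-1}\times\R$, with product
$(a,t)(a',t')=(a+a',\,t+t'+2\im\langle a,a'\rangle)$, acts by
\[
(\zeta,\tau)\mapsto(\zeta+a,\ \tau+t+2i\langle\zeta,a\rangle+i|a|^2).
\]
This action is simply transitive on each level set of $q$. Write $\C^n=(\C^k)^m$, and let
$q_j$ be the function $q$ on the $j$-th factor.

Take a totally real number field of degree $m$, with ring of integers $\mathcal O$ and
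embeddings $\sigma_1,\dots,\sigma_m$. Through these embeddings, the pairs $(a,t)$ with
$a\in(\mathcal O+i\mathcal O)^{k-1}$ and $t\in\mathcal O$ form a cocompact lattice
$\Lambda\subset H^m$. The group $U$ of totally positive units acts on $\C^n$ by
\[
(\zeta_j,\tau_j)\mapsto(\sigma_j(u)\zeta_j,\ \sigma_j(u)^2\tau_j).
\]
It normalizes $\Lambda$ and multiplies $q_j$ by $\sigma_j(u)^2$. By Dirichlet's unit
theorem, it acts freely, properly and cocompactly on the space $\R_+^{m-1}$ of values of
$(q_1,\dots,q_{m-1})$. Hence
\[
X_0=\{q_1>0,\dots,q_{m-1}>0\}/(\Lambda\rtimes U)
\]
is a complex manifold. Since units in $U$ have norm $1$, the function
$\delta=q_1\cdots q_m$ descends to $X_0$. The map $(q_1,\dots,q_{m-1},\delta)$ makes $X_0$ a
fibre bundle over $(\R_+^{m-1}/U)\times\R$ with compact fibre $\Lambda\backslash H^m$. So
$\delta\colon X_0\to\R$ is a proper submersion with connected fibres. The compact
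hypersurface $M=\{\delta=0\}$ is locally $\{q_m=0\}$. Its Levi form therefore has exactly
$k(m-1)=n-k$ zero eigenvalues.

On $\{\delta>0\}$ put
\[
\omega_j=\ddb(-\log q_j)=q_j^{-1}\ddb|\zeta_j|^2+|\pa\log q_j|^2 .
\]
This form is positive definite on the $j$-th factor. By the Cauchy--Schwarz inequality,
\[
\frac{\ddb(-\delta^\eta)}{\eta\,\delta^\eta}
=\sum_j\omega_j-\eta\,\Bigl|\sum_j\pa\log q_j\Bigr|^2
\ge(1-m\eta)\sum_j\omega_j ,
\]
which is positive definite for $\eta<1/m$.

It remains to close up the end $\delta\to+\infty$. The function $-\log\delta$ is proper and
strictly plurisubharmonic on $\{\delta>0\}$, and $n\ge3$. By \S\ref{Rossi}, the set
$\{0<\delta<1\}$ is the complement of a compact set in a normal Stein space, which we may
take to be connected. This space has finitely many singular points. Let $\Omega$ be its
resolution, and glue $\Omega$ to $\{\delta<1\}\subset X_0$ along $\{0<\delta<1\}$. In the
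resulting manifold $\Omega$ is relatively compact with boundary $M$. The function $-\delta$
agrees near $M$ with a smooth defining function of $\Omega$.
\end{proof}

\begin{Remark}\label{rem}
Let $k=1$, and write $y_j=\im\tau_j$. Then $M=\{y_n=0\}$ is a compact real-analytic
Levi-flat hypersurface in $X_0$, with leaves $\{\tau_n=\text{const}\}$. Since
$\prod_j\sigma_j(u)=1$, the formula
\[
\|\pa/\pa\tau_n\|^2=(y_1\cdots y_{n-1})^2
\]
defines an invariant hermitian metric on its holomorphic normal bundle. The curvature of
this metric along the leaves is
\[
-\ddb\log(y_1\cdots y_{n-1})^2=\sum_{j<n}\frac{i\,d\tau_j\wedge d\ol\tau_j}{2y_j^2}>0 .
\]
The main theorem of \cite{Br} asserts that no such hypersurface exists in any complex
manifold of dimension at least $3$. It therefore needs an additional hypothesis. We have
not located the step of its proof which fails for this example.
\end{Remark}

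%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}

Put $k=n-\ell$.

\begin{proof}[Proof of {\rm(i)}]
The supremum in (i) is nondecreasing in $t$. So there is nothing to prove unless $u$ tends
to $0$ at $\pa\Omega$, which we now assume. Replacing $u$ by $\max(u,-1)$, we may suppose
that $u$ is bounded. Then $-\log(-u)$ is a plurisubharmonic exhaustion, so $\Omega$ is
locally pseudoconvex.

Let $\varphi$ be continuous and plurisubharmonic on $\Omega$, and strictly
plurisubharmonic on a nonempty open set $V\Subset\Omega$. Choose $\varepsilon>0$ with
$u\le-2\varepsilon$ on $V$. Choose an open set $\Omega'\Subset\Omega$ which contains the
closure of $\{u\le-\varepsilon\}$. After subtracting a constant, we have $\varphi<0$ on
$\ol{\Omega'}$. For $R>0$ define
\[
v=\max(Ru,\ \varphi-R\varepsilon)\ \text{ on }\Omega',\qquad
v=Ru\ \text{ on }\Omega\setminus\Omega'.
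\]
The maximum equals $Ru$ wherever $u>-\varepsilon$, so $v$ is a bounded plurisubharmonic
function. For large $R$ it equals $\varphi-R\varepsilon$ on $V$. Theorem \ref{mass} then
gives, for small $t$,
\[
0<\int_V(\ddb\varphi)^n\le C\,R^n\,t^{-k}\sup_{\{d_\Omega\le t\}}|u|^n . \qedhere
\]
\end{proof}

Suppose now that $\pa\Omega$ is $\mathcal C^2$ and that $-\delta^\eta$ is strictly
plurisubharmonic near $\pa\Omega$. For small $\varepsilon>0$, the function
$u=\max(-\delta^\eta,-\varepsilon)$ is continuous and plurisubharmonic on $\Omega$, and
strictly so near the boundary. Moreover $|u|\le Cd_\Omega^\eta$. Under the assumption on
the Levi form, (i) therefore yields
\begin{equation}\label{upper}
\eta(\Omega)\le\eta_\loc(\Omega)\le\frac kn .
\end{equation}

\begin{proof}[Proof of {\rm(ii)}]
For $\ell=0$ take the unit ball in $\PP^n$. If $1\le\ell\le n/2$, then $\ell\le k$, and
Theorem \ref{bundle} applies. As $s\to k/\ell$, the number $s/(1+s)$ tends to
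$k/(k+\ell)=k/n$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $n=km$. Take the unit ball if $m=1$, the bundle $\Omega_B$ of Theorem \ref{bundle} if
$m=2$, and the domain of Theorem \ref{cusp} if $m\ge3$. In each case
$\eta_\loc(\Omega)\ge1/m=k/n$. Equality holds by \eqref{upper}.
\end{proof}

Corollary \ref{cor1} follows from (ii) and \eqref{upper}, its last assertion being the case
$\ell=1$. Corollary \ref{cor2} is the case $\ell=n-1$ of (iii) and \eqref{upper}.

\end{document}
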